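# Degrees of Freedom of Constant Interference Networks with Local Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment achieves $K/2$ degrees of freedom on almost every constant $K$ user interference channel, provided that every transmitter knows every link. We prove that nearly global knowledge is necessary. If the links are independent and identically distributed and each transmitter knows only the links at its own pair of nodes, no code achieves more than $O(\sqrt K\log K)$ degrees of freedom. Linear scaling requires the links of some node to be known to a constant fraction of the transmitters.

Both statements follow from a square root law for one hop MIMO networks. With local knowledge, $|\mathcal E|$ messages, $M$ antennas per transmitter and $N$ per receiver, the sum rate is at most $\sqrt{|\mathcal E|MN}\,\log(K(1+P))$, up to a factor logarithmic in the network size. The bound holds for all codes, all block lengths, all powers $P$ and all link distributions, with any correlation in time. For $M=N$, a sparse link distribution shows that the square root cannot be improved.

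For Gaussian signaling with arbitrary symbol extensions we find the exact order. On the constant $K\times K$ X network with random phases and local knowledge, the best sum rate is $\Theta(\log K\cdot\log KP)$ for all $P\ge1$.

## I. Introduction

Interference alignment first appeared on the two user X channel [2]. Jafar and Shamai [1] showed that this channel has $4M/3$ degrees of freedom with $M>1$ antennas per node, by beamforming over a symbol extension of a constant channel. Larger networks give larger gains. The $K$ user interference channel has $K/2$ degrees of freedom when the gains vary in time [3], and also for almost all constant gains [4]. With fast phase fading, the sum rate is linear in $K$ even at fixed SNR [5].

These schemes for large networks choose each transmitted signal as a function of order $K^2$ channel gains. A transmitter can measure only its own links, so the others must be reported to it. It is therefore basic to ask how much of the gain survives without these reports.

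Previous work treats neighboring questions. Networks with no channel knowledge at the transmitters are studied in [6]. Davoodi and Jafar [7] show that degrees of freedom collapse when the gains are known to finite precision. Their argument needs fresh uncertainty in every channel use, about the gains that multiply the transmitted signals. It does not apply to a transmitter that knows its own links exactly, or to a gain that stays fixed over an arbitrarily long block. Local views are studied in [8] through a worst case ratio to the full knowledge capacity, and in [9] through the feasibility of beamforming. The bounds of [10] concern vector space schemes with limited diversity.

For constant channels at fixed SNR, Krishnasamy, Niesen and Gupta [11] study how the sum rate of phase alignment scales with the number of users. To our knowledge, no published converse shows that a constant network loses its linear scaling when its transmitters have perfect but local knowledge.

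### A. The network with local channel knowledge

There are at most $K$ transmitters with $M$ antennas each and at most $K$ receivers with $N$ antennas each, where $K\ge2$. Over $n$ channel uses,
$$Y_j(\tau)=\sum_k H_{jk}(\tau)X_k(\tau)+Z_j(\tau),\qquad \tau=1,\dots,n,$$
with standard real Gaussian noise. Complex channels are covered by doubling $M$ and $N$.

The *link* $H_{jk}$ is the whole sequence $(H_{jk}(\tau))_\tau$, viewed as a block diagonal matrix. The links are independent with a common law $\mu$. We assume only that $\mathbb E\|H_{jk}(\tau)\|^2\le1$ for each $\tau$, in the operator norm. Our main interest is the *constant channel*, where each link is drawn once and then held fixed.

For each $(j,k)$ in a nonempty set $\mathcal E$, transmitter $k$ has a message $W_{jk}$ for receiver $j$. The messages are independent uniform bit strings, independent of the links. The interference channel has $|\mathcal E|=K$, and the X network has $|\mathcal E|=K^2$.

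We call $(H_{jk})_j$ *column* $k$ and $(H_{jk})_k$ *row* $j$. The receivers know the collection $H$ of all links. Each transmitter knows its own column perfectly and in advance. It may also know some other columns and rows, according to a fixed pattern. We say that the knowledge is **$m$-local** if

- each column is known to at most $m$ other transmitters, and
- each row is known to at most $m$ transmitters.

The case $m=0$ is called *local*. On the interference channel, $m=1$ lets each transmitter also know all links into its own receiver.

The input $X_k$ is any function of the messages, the known links and the private randomness of transmitter $k$, subject to $\mathbb E\|X_k\|^2\le nP$. We bound
$$R_\Sigma=\frac1n\sum_{(j,k)\in\mathcal E}I(W_{jk};Y_j\mid H).$$
By Fano's inequality, a bound on $R_\Sigma$ bounds every achievable sum rate. It also bounds the expected sum rate when the number of decoded bits depends on the realization of $H$.

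### B. Overview of results

Theorem 1 is the square root law. Its dependence on $P$ is logarithmic, so it bounds the degrees of freedom of constant channels. Theorem 2 shows that the square root is attained for some link distribution. Corollaries 1 and 2 apply the law to the constant interference channel. Theorem 3 finds the order of the best sum rate of Gaussian signaling on the X network with random phases. There, local knowledge buys a factor of order $\log K$ over time division.

The main argument is a doubling of entropy. Consider a signal that is hidden under the interference at many receivers. Redraw its gains to one block of these receivers and encode again. The new signal is generally no longer hidden along the old gains, so that block can separate the two signals, and their entropies add. We repeat this with further blocks. The entropy cannot double indefinitely, so the original signal must have carried little information.

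A related growth of dimension underlies the subpacketization bounds for linear storage codes [14], [15]. Our argument needs no linear structure.

The results do not give the exact order for arbitrary codes when the gains are bounded away from zero. There the square root may be far from tight. We return to this in Section VI.

*Notation.* Logarithms are natural unless marked otherwise, and $\Lambda=\ln(K(1+P))\ge\ln2$. The symbol $\preceq$ denotes the positive semidefinite order.

## II. Signals and the Doubling Lemma

In this section all link values are conditioned on, and $\mathbb E$ averages over them. A *signal* is a random vector together with side information available to any observer. For independent signals $A,B$ in the same space, let
$$\varphi(A,B)=I(A;A+B\mid\text{side information}).$$
For independent $A,A',B,C$, data processing and the chain rule give
$$\varphi(A,B+C)\le\varphi(A,B),\qquad \varphi(A+A',B)=\varphi(A,B)+\varphi(A',A+B).\tag{1}$$
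These are the standard properties of entropies of independent sums [16]. They show that $\varphi$ is increasing and subadditive in its first argument. Expanding $\varphi(A+A',B+C)$ then gives
$$\varphi(A',B+C)\le\varphi(A,C)+\varphi(A',A+B).\tag{2}$$

We also use a standard fact about observations $T_1,\dots,T_s$ that are conditionally independent given $\Omega$. The quantity $I(\Omega;T_i\mid T_{\mathcal S})$ decreases as $\mathcal S$ grows, and hence
$$\sum_i I\big(\Omega;T_i\mid (T_l)_{l\ne i}\big)\le I(\Omega;T_1,\dots,T_s)\le\sum_iI(\Omega;T_i).\tag{3}$$

Fix disjoint blocks $\mathcal J_1,\dots,\mathcal J_L$ of receivers. For each receiver $j$, fix the law of a vector $U_j\in\mathbb R^{nN}$. This vector will be interference plus noise. Fix also $\sigma,\varepsilon>0$.

Given link values $u=(u_j)_{j\in\mathcal J_r}$, define the signal
$$C_r(u)=-\Omega\quad\text{with side information}\quad (u_j\Omega+U_j)_{j\in\mathcal J_r}.$$
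Here $\Omega\sim\mathcal N(0,\sigma^2I_{nM})$ and the $U_j$ are independent, and all are drawn afresh for each such signal. Thus $C_r(u)$ is the part of a strong Gaussian input that block $r$ fails to resolve through the links $u$. Let
$$B_\ell=Z_0+\sum_{r>\ell}C_r(u_r),\qquad 0\le\ell\le L,$$
where $Z_0\sim\mathcal N(0,\varepsilon I_{nM})$ and all entries of the $u_r$ are independent with law $\mu$.

**Lemma 1.** *Let $t=(t_j)$ be independent links with law $\mu$, indexed by $\mathcal J=\bigcup_r\mathcal J_r$. Let $X\in\mathbb R^{nM}$ have a law that depends arbitrarily on $t$ and on a further independent parameter $\xi$, with $\mathbb E\|X\|^2\le nP$. If $(t,\xi)$ is independent of the $u_r$, then*
$$\mathbb E\,\varphi(X,B_0)\le 2^{-L}\,\frac{nM}2\ln\Big(1+\frac{4^LP}{\varepsilon}\Big)+\frac12\sum_{j\in\mathcal J}\mathbb E\,\varphi(t_jX,U_j)+\frac{LnP}{4\sigma^2}.$$

*Proof.* Write $t_{[r]}=(t_j)_{j\in\mathcal J_r}$. We build signals $A_\ell$, each a sum of $2^\ell$ copies of $X$ that share $t_{[\ell+1]},\dots,t_{[L]}$.

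Let $A_0=X$. Given $t_{[\ell+1]},\dots,t_{[L]}$, let $A_\ell=A+A'$, where $A$ and $A'$ are independent copies of $A_{\ell-1}$. Each copy has its own draw of $t_{[\ell]}$ and of all its remaining parameters. The parameters of every individual summand of $A_\ell$ have the original law. Put $f_\ell=\mathbb E\,\varphi(A_\ell,B_\ell)$.

Let $v$ be the value of $t_{[\ell]}$ used by $A$. By (1), and by (2) with $C=C_\ell(v)$,
$$\varphi(A+A',B_\ell)\ge\varphi\big(A,B_\ell+C_\ell(u_\ell)\big)+\varphi\big(A',B_\ell+C_\ell(v)\big)-\varphi\big(A,C_\ell(v)\big).$$
The first term on the right has mean $f_{\ell-1}$. So does the second, because $v$ has the law of $u_\ell$ and is independent of the parameters of $A'$ and $B_\ell$.

For the third term, observe that $(v_j\Omega+U_j)+v_j(A-\Omega)=v_jA+U_j$. By (3),
$$\varphi(A,C_\ell(v))=I\big(A;\,A-\Omega,\,(v_jA+U_j)_{j\in\mathcal J_\ell}\big)\le\varphi(A,-\Omega)+\sum_{j\in\mathcal J_\ell}\varphi(v_jA,U_j),$$
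where the last $\Omega$ carries no side information. Each of the $2^{\ell-1}$ summands of $A$ was encoded for the links $v$. By subadditivity, the mean of the right side is at most $2^{\ell-1}e_\ell$, where
$$e_\ell=\frac{nP}{2\sigma^2}+\sum_{j\in\mathcal J_\ell}\mathbb E\,\varphi(t_jX,U_j).$$

Thus $f_\ell\ge2f_{\ell-1}-2^{\ell-1}e_\ell$, and so $f_0\le2^{-L}f_L+\frac12\sum_\ell e_\ell$. Finally, $B_L=Z_0$ and $\mathbb E\|A_L\|^2\le4^LnP$. The Gaussian capacity formula bounds $f_L$ as required. ∎

## III. Sum Rate with Local Channel Knowledge

### A. Outerbound

**Theorem 1.** *Suppose the channel knowledge is $m$-local. Let*
$$D=\sqrt{(m+1)\,|\mathcal E|\,MN},\qquad L=\max\{1,\lceil\log_2(KM/D)\rceil\}.$$
*For every link law $\mu$, every power $P$, every block length and every code,*
$$R_\Sigma\le16\,L\,D\,\ln\big(K(1+P)\big).$$

*Proof.* We keep the interference from a random set of transmitters and remove the rest. We then give the receivers a noisy copy of each desired input, with the noise $B_0$ of Lemma 1. The lemma shows that this copy reveals little. It remains to show that the channel output adds little to it.

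*Step 1: one receiver.* Given $H$, the inputs are independent. For a set $\mathcal S$ of transmitters, define
$$F_j(\mathcal S)=I\Big(X_{\mathcal S};\sum_{l\in\mathcal S}H_{jl}X_l+Z_j\ \Big|\ H\Big).$$
By (1), $F_j$ is increasing and submodular.

At each time, $\|\sum_lH_{jl}X_l\|^2\le\sum_l\|H_{jl}\|^2\cdot\sum_l\|X_l\|^2$. Using $\ln(1+ab)\le\ln(1+a)+\ln(1+b)$ and Jensen's inequality,
$$F_j(\mathcal S)\le\frac{nN}2\big[\ln(1+K)+\ln(1+KP)\big]\le\tfrac32nN\Lambda.\tag{4}$$

Let $\Delta_j$ be the number of messages for receiver $j$, and put $q=M/D$. Call $j$ *light* if $Lq\Delta_j\le1$. At most $Lq|\mathcal E|$ receivers are not light. By (4) and the independence of the messages, these receivers contribute at most
$$\tfrac32Lq|\mathcal E|N\Lambda\tag{5}$$
to $R_\Sigma$.

*Step 2: the retained interference.* Place each transmitter in a set $\mathcal B$ independently with probability $\beta=1/(4m+2)$. Call transmitter $k$ *free* if no member of $\mathcal B$ knows column $k$. In particular, a free transmitter is not in $\mathcal B$. Call receiver $j$ *free* if no member of $\mathcal B$ knows row $j$. Both ends of a given message are free with probability at least $1-(2m+1)\beta=1/2$.

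Let $\mathcal G$ consist of $\mathcal B$ and all links known to its members, and put
$$U_j=\sum_{l\in\mathcal B}H_{jl}X_l+Z_j.$$
The law of $U_j$ given $\mathcal B$ and $H$ depends only on $\mathcal G$. Given $\mathcal G$, the links from free transmitters to free receivers are still independent with law $\mu$.

Assign each free light receiver $j$, independently, to at most one of the blocks $\mathcal J_1,\dots,\mathcal J_L$. It joins each block with probability $q\Delta_j$. Construct $B_0$ from these blocks and these laws, with $\sigma^2=K(1+P)$ and $\varepsilon=K^{-2}$.

*Step 3: the genie.* Condition on $H$, $\mathcal B$, the blocks and the $u_r$. Let $j$ and $k$ be free. Then $Y_j$ is a noisier version of $V_{jk}=H_{jk}X_k+U_j$. Let $S_k$ consist of $X_k+B_0$ and the side information of $B_0$. We have
$$I(W_{jk};Y_j)\le I(W_{jk};S_k)+I(X_k;V_{jk}\mid S_k).$$
From $S_k$ and $V_{jk}$ one can form $U_j-H_{jk}B_0$. Hence
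$$I(X_k;V_{jk}\mid S_k)=h(U_j-H_{jk}B_0\mid S_k)-h(U_j)\le\varphi(-H_{jk}B_0,U_j).$$
Independence of the messages also gives $\sum_jI(W_{jk};S_k)\le\varphi(X_k,B_0)$.

Averaging, the light receivers contribute at most $2(\mathrm I+\mathrm{II})$ to $R_\Sigma$, where
$$\mathrm I=\frac1n\,\mathbb E\sum_{k\text{ free}}\varphi(X_k,B_0),\qquad 
\mathrm{II}=\frac1n\,\mathbb E\sum_{j\text{ free, light}}\Delta_j\,\varphi(-gB_0,U_j).$$
Here $g$ is a fresh link with law $\mu$.

*Step 4: the term I.* Given $\mathcal G$ and the blocks, apply Lemma 1 to each free transmitter $k$. Take $t_j=H_{jk}$, and let $\xi$ consist of the other links outside $\mathcal G$. The bound of the lemma is concave in $P$, so we may average over the conditional power.

Given $\mathcal B$, the mean of $\varphi(H_{jk}X_k,U_j)$ is $F_j(\mathcal B\cup k)-F_j(\mathcal B)$. Independent sampling, submodularity and (4) give
$$\mathbb E\sum_{k\notin\mathcal B}\big[F_j(\mathcal B\cup k)-F_j(\mathcal B)\big]=\frac{1-\beta}{\beta}\,\mathbb E\sum_{k\in\mathcal B}\big[F_j(\mathcal B)-F_j(\mathcal B\setminus k)\big]\le\frac{3nN\Lambda}{2\beta}.$$
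Given $\mathcal B$, receiver $j$ lies in some block with probability at most $Lq\Delta_j$. Also $\ln(1+4^LPK^2)\le4L\Lambda$. Therefore
$$\mathrm I\le2LKM2^{-L}\Lambda+\frac{3}{4\beta}Lq|\mathcal E|N\Lambda+\frac L4.\tag{6}$$

*Step 5: the term II.* By subadditivity, we may treat the summands of $B_0$ separately. The summand $Z_0$ contributes at most $|\mathcal E|\,\varepsilon\min(M,N)/2\le D/2$.

For the summand $C_r$, write $T_l=u_l\Omega+U_l$ for its side information. Let $T_j'=g\Omega+U_j$ be a fresh observation of the same kind. Then
$$\varphi(-gC_r,U_j)=I(\Omega;T_j'\mid T_{\mathcal J_r})\le I(\Omega;T_j'\mid T_{\mathcal J_r\setminus j}).$$
Given $\mathcal G$, the event $j\in\mathcal J_r$ has probability $q\Delta_j$ and is independent of $\mathcal J_r\setminus j$. Since $g$ has the law of $u_j$, (3) gives
$$q\,\mathbb E\sum_{j\text{ free, light}}\Delta_j\,\varphi(-gC_r,U_j)\le\mathbb E\sum_{j\in\mathcal J_r}I(\Omega;T_j\mid T_{\mathcal J_r\setminus j})\le\mathbb E\,I(\Omega;T_{\mathcal J_r}).$$
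Each $U_l$ contains unit Gaussian noise. So the last quantity is at most $\frac{nM}2\ln(1+K\sigma^2)\le\frac32nM\Lambda$. Summing over $r$,
$$\mathrm{II}\le\frac D2+\frac{3LM\Lambda}{2q}.\tag{7}$$

*Step 6: the total.* We have $KM2^{-L}\le D$ and $M/q=(m+1)q|\mathcal E|N=D$. Adding (5) to twice (6) and twice (7),
$$R_\Sigma\le(4+6+3)LD\Lambda+\frac L2+D\le16LD\Lambda.\qquad∎$$

### B. Innerbound

The next theorem shows that no smaller power of $|\mathcal E|$ is valid for all link laws.

**Theorem 2.** *Let $M=N$, and suppose no node is an end of more than $\sqrt{|\mathcal E|}$ messages. There is a law of constant links for which local knowledge achieves an expected sum rate of at least*
$$\frac1{20}\sqrt{|\mathcal E|MN}\,\ln(1+P/M).$$

*Proof.* Let each link be $I_M$ with probability $p=1/(4\sqrt{|\mathcal E|})$, and zero otherwise. A transmitter is silent unless the link of one of its messages is nonzero. In that case it sends one such message with a point to point code.

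Suppose $(j,k)\in\mathcal E$ and $H_{jk}\neq0$. The message is delivered free of interference unless one of three events occurs.

- Another message link of transmitter $k$ is nonzero. This has probability at most $1/4$.
- Another message link of receiver $j$ is nonzero. This has probability at most $1/4$.
- Another transmitter reaches receiver $j$ and is active for a different receiver. This has probability at most $|\mathcal E|p^2=1/16$.

So on average at least $\frac7{16}p|\mathcal E|\ge\sqrt{|\mathcal E|}/10$ messages are delivered, each at rate $\frac M2\ln(1+P/M)$. ∎

## IV. Total Degrees of Freedom on the Constant Interference Channel

Consider a family of schemes, one for each power $P$, with arbitrary block lengths. Suppose it achieves the sum rate $R(H,P)$ on the constant channel $H$. Its total degrees of freedom are
$$\eta(H)=\liminf_{P\to\infty}\frac{R(H,P)}{\frac12\ln P}.$$
Theorem 1, Fano's inequality and Fatou's lemma give $\mathbb E\,\eta(H)\le32LD$.

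**Corollary 1.** *On the constant single antenna $K$ user interference channel with $m$-local knowledge, every scheme satisfies*
$$\mathbb E\,\eta(H)\le32\sqrt{(m+1)K}\;\max\Big\{1,\Big\lceil\tfrac12\log_2\frac K{m+1}\Big\rceil\Big\}.$$
*In particular, suppose each transmitter knows all links leaving it and all links entering its receiver. Then $\mathbb E\,\eta(H)=O(\sqrt K\log K)$.*

*Proof.* Take $|\mathcal E|=K$ and $M=N=1$. ∎

**Corollary 2.** *Let the gains have a density. With $m$-local knowledge and the best choice of pattern, $\Omega(K)$ degrees of freedom are achievable if and only if $m=\Omega(K)$.*

*Proof.* Corollary 1 bounds $\mathbb E\,\eta/K$ by a function of $(m+1)/K$ that tends to zero with its argument. This proves necessity.

For sufficiency, take $m\le K$. Let $m$ transmitters share their columns, and silence the others. Almost every constant real $m$ user interference channel has at least $m/2$ degrees of freedom with full knowledge [4]. ∎

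These corollaries cover lattice codes, real interference alignment and symbol extensions of any length. Theorem 1 applies in the same way to a cellular uplink with $J$ cells and $U$ single antenna users per cell. With local knowledge it allows $O(\sqrt{JU}\log(JU))$ degrees of freedom, which is $o(J)$ when $U=o(J/\log^2J)$.

## V. Equal Magnitudes on All Links: The X Network

For the X network, $|\mathcal E|=K^2$ and Theorem 1 gives no saving. By Theorem 2 this is unavoidable without an assumption on the links. We now take single antenna complex links $H_{jk}=e^{\mathrm i\theta_{jk}}$, with independent uniform phases that are fixed for all time.

Identify an $n$ symbol extension with $\mathbb R^d$, where $d=2n$. For a real symmetric matrix $Q$, let $Q^\theta=O_\theta QO_\theta^T$, where $O_\theta$ is multiplication by $e^{\mathrm i\theta}$. Write $\operatorname{tr}$ for the trace divided by $d$, and $\operatorname{ld}=\frac1d\ln\det$.

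In *Gaussian signaling with local knowledge*, transmitter $k$ sends $X_k=\sum_jX_{jk}$, with independent $X_{jk}\sim\mathcal N(0,Q_{jk})$. The covariances are arbitrary functions of column $k$, and $Q_k=\sum_jQ_{jk}$ satisfies $\mathbb E\operatorname{tr}Q_k\le P$. Each receiver decodes its own messages jointly and treats the rest as noise. The code rates, but not the covariances, may be set by the receivers. The expected sum rate is
$$\sum_j\mathbb E\Big[\operatorname{ld}\Big(I+\sum_kQ_k^{\theta_{jk}}\Big)-\operatorname{ld}\Big(I+\sum_k(Q_k-Q_{jk})^{\theta_{jk}}\Big)\Big].$$
Let $R_G$ be its supremum over $n$ and the covariances. This class contains beamforming over symbol extensions as in [1], and asymmetric complex signaling [13], whenever the beams depend only on local knowledge.

**Theorem 3.** *For $K\ge6$ and $J=\lfloor\log_2(K/3)\rfloor$,*
$$\frac J8\ln\Big(1+\frac{KP}{3J}\Big)\le R_G\le600\,\ln K\cdot\ln\big(K(1+P)\big).$$
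*Hence $R_G=\Theta(\log K\cdot\log KP)$, uniformly in $P\ge1$.*

Letting $P\to\infty$ shows that linear schemes with local knowledge have $\Theta(\log K)$ degrees of freedom on this network. At fixed $P$ the sum rate is of order $\log^2K$, whereas time division gives $\ln(1+KP)$.

Both bounds use the following form of the matrix Chernoff inequality. Put $\kappa=1-1/e$.

**Lemma 2.** *If $A_i$ are independent random matrices with $0\preceq A_i\preceq I$, and $Y$ is a fixed symmetric matrix, then*
$$\mathbb E\operatorname{tr}\exp\Big(Y-\sum_iA_i\Big)\le\operatorname{tr}\exp\Big(Y-\kappa\sum_i\mathbb EA_i\Big).$$

*Proof.* Tropp [17, Corollary 3.3] shows that $\mathbb E\operatorname{tr}e^{Y+A}\le\operatorname{tr}\exp(Y+\ln\mathbb Ee^A)$ for a random symmetric matrix $A$. Apply this to each $-A_i$ in turn. Since $e^{-A_i}\preceq I-\kappa A_i$, we have $\ln\mathbb Ee^{-A_i}\preceq-\kappa\,\mathbb EA_i$. The claim follows because the trace exponential is monotone. ∎

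*Proof of Theorem 3 (achievability).* The construction adapts the product beamformers of Suh and Tse [12] to a single complex subcarrier, using the asymmetric signaling of [13].

Serve only receivers $1,\dots,J$. Index $n=2^{J+1}$ channel uses by pairs $(\pm,x)$ with $x\in\{0,1\}^J$. Put $\psi_k(x)=2\sum_lx_l\theta_{lk}$. For each receiver $l$, transmitter $k$ sends one real Gaussian symbol $s_{lk}$ of variance $2P/J$ along the beam
$$b_{lk}(\pm,x)=(-1)^{x_l}e^{\pm\mathrm i\psi_k(x)}.$$
This uses only column $k$ and meets the power constraint.

For each of the $r=2^{J-1}$ strings $x$ with $x_j=0$, receiver $j$ forms
$$Y_j(+,x)-\overline{Y_j(-,x+e_j)}.$$
The coefficient of $s_{lk}$ in this output is
$$\big[(-1)^{x_l}-(-1)^{(x+e_j)_l}\big]\,e^{\mathrm i(\theta_{jk}+\psi_k(x))}.$$
It vanishes for $l\ne j$. So the receiver sees $2\sum_ks_{jk}v_k$, where $v_k(x)=e^{\mathrm i(\theta_{jk}+\psi_k(x))}$. The noise is white, with variance $2$ per real dimension.

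As vectors in $\mathbb R^{2r}$, the $v_k$ are independent, with $\|v_k\|^2=r$ and $\mathbb Ev_kv_k^T=I/2$. We have $K/(2r)\ge3$. By Lemma 2, the expected fraction of eigenvalues of $\sum_kv_kv_k^T/r$ below $1$ is at most $e^{1-3\kappa}<1/2$.

Thus on average at least $r$ eigenvalues of $\sum_kv_kv_k^T$ are at least $r$. Since $d=8r$ and $r\ge K/12$, each of the $J$ receivers obtains an expected rate of at least
$$\tfrac18\ln(1+4Pr/J)\ge\tfrac18\ln\big(1+KP/(3J)\big).\qquad∎$$

The converse is proved in the Appendix.

## VI. Conclusion

The linear growth of the degrees of freedom on constant interference channels depends on sharing channel knowledge across a constant fraction of the network. With local knowledge, the degrees of freedom are at most the square root of the number of messages, up to a logarithm, for every code. The square root is exact as a statement about all link distributions. On the X network with random phases, Gaussian signaling with local knowledge gains a factor of order exactly $\log K$ over time division.

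Two questions are not settled here. The first is whether nonlinear codes with local knowledge can exceed $O(\log K)$ degrees of freedom when the constant gains are bounded away from zero. The second is how the sum capacity of a constant network grows with $K$ at fixed SNR when the knowledge is global. Lemma 1 does not apply to the second question, because redrawing the links of one transmitter would change the signals of all the others.

## VII. Appendix

### Proof of Theorem 3: Converse

Let $\lambda=11\ln K$, and let $\overline Q$ denote the average of $Q^\theta$ over $\theta$. Call $Q$ *invariant* if $\overline Q=Q$.

*Step 1: a normalization.* We use a regularized form of Forster's scaling [18]. Over invariant matrices $W\succ0$, minimize
$$\Phi(W)=\sum_k\mathbb E\operatorname{ld}(I+W^{-1}Q_k)+\lambda\big(\operatorname{ld}W+\operatorname{tr}W^{-1}\big).$$
The last bracket is at least $1$. It tends to infinity as any eigenvalue of $W$ tends to $0$ or $\infty$, so a minimizer exists. Comparison with $(1+KP)I$ gives
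$$\sum_k\mathbb E\operatorname{ld}(I+W^{-1}Q_k)\le1+\lambda\Lambda.\tag{8}$$

For a covariance $Q$, put $\widehat Q=W^{-1/2}QW^{-1/2}$. Define
$$A_k=I-(I+\widehat Q_k)^{-1},\qquad A_{jk}=I-(I+\widehat Q_k-\widehat Q_{jk})^{-1}.$$
Then $0\preceq A_{jk}\preceq A_k\preceq I$. Differentiating $\Phi$ along $W^{1/2}(I+sS)W^{1/2}$, for invariant symmetric $S$, gives
$$\sum_k\mathbb E\overline{A_k}+\lambda W^{-1}=\lambda I.\tag{9}$$
It follows that $\sum_k\mathbb E\operatorname{tr}A_k\le\lambda$. Since $W^{1/2}A_kW^{1/2}\preceq Q_k$, it also follows that $\operatorname{tr}W\le1+KP$.

*Step 2: the genie.* Give every receiver $X_k+N_k$ for all $k$, with independent $N_k\sim\mathcal N(0,W)$. Summed over the receivers, these observations account for a rate of at most (8), because the $X_{jk}$ are independent.

Given the observations, $X_k$ has covariance $W^{1/2}A_kW^{1/2}$. Given $X_{jk}$ as well, it has covariance $W^{1/2}A_{jk}W^{1/2}$. The remaining rate of receiver $j$ is therefore $\operatorname{ld}(G_j+\Gamma_j)-\operatorname{ld}G_j$, where
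$$G_j=W^{-1}+\sum_kA_{jk}^{\theta_{jk}},\qquad\Gamma_j=\sum_k(A_k-A_{jk})^{\theta_{jk}}.$$

We claim that
$$\sum_j\mathbb E\operatorname{tr}\Gamma_j\le2\lambda.\tag{10}$$
Fix $k$, and put $R=(I+\widehat Q_k)^{-1}$ and $E_j=R^{1/2}\widehat Q_{jk}R^{1/2}$. Then $\sum_j\operatorname{tr}E_j=\operatorname{tr}A_k$, and
$$A_k-A_{jk}=R^{1/2}E_j(I-E_j)^{-1}R^{1/2}.$$
Each eigenvalue $a$ of $E_j$ contributes a positive semidefinite term of rank at most one. Its norm is at most $a/(1-a)$. Its norm is also at most $1$, because $A_k-A_{jk}\preceq I$. Since $\min\{1,a/(1-a)\}\le2a$, we obtain (10).

Let $P_j$ project onto the eigenvalues of $G_j$ below $1/16$, and let $\nu_j=\operatorname{tr}P_j$. Adding $P_j/16$ to $G_j$ makes it at least $I/16$. By concavity and $G_j^{-1}\preceq W$, it raises $\operatorname{ld}G_j$ by at most $\nu_j\ln(1+\operatorname{tr}W/\nu_j)$. Hence
$$\operatorname{ld}(G_j+\Gamma_j)-\operatorname{ld}G_j\le16\operatorname{tr}\Gamma_j+\nu_j\ln\Big(1+\frac{1+KP}{\nu_j}\Big).\tag{11}$$
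It remains to bound $\sum_j\mathbb E\nu_j$.

*Step 3: independence across transmitters.* Let $G_j'=\lambda W^{-1}+\sum_kA_{jk}^{\theta_{jk}}$, so that $G_j'\preceq\lambda G_j$. Let $\Pi_j$ be the deterministic projection onto the eigenvalues of $\mathbb EG_j'$ below $\lambda/4$.

The summands of $G_j'$ are independent, because the knowledge is local. Apply Lemma 2 to their compressions to the range of $I-\Pi_j$. Eigenvalue interlacing then gives
$$\mathbb E\nu_j\le\operatorname{tr}\Pi_j+e^{\lambda/16-\kappa\lambda/4}\le\operatorname{tr}\Pi_j+1/K.\tag{12}$$

*Step 4: independence across receivers.* Put $S_k=\sum_j\Pi_j^{-\theta_{jk}}$ and $S=\mathbb ES_k=\sum_j\overline{\Pi_j}$. For $0\preceq A\preceq I$ and symmetric $Y$, the scalar inequality $y\le\ln K+e^y/K$ gives
$$\operatorname{tr}(AY)\le\ln K\cdot\operatorname{tr}A+\tfrac1K\operatorname{tr}e^Y.$$
Take $A=A_k$ and $Y=\kappa S-S_k$. Lemma 2 gives $\mathbb E\operatorname{tr}e^Y\le1$. Summing over $k$, and using (9) and the invariance of $S$,
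$$\sum_k\mathbb E\operatorname{tr}(A_kS_k)\ge\kappa\lambda\operatorname{tr}\big((I-W^{-1})S\big)-\lambda\ln K-1.$$
Combine this with (10) and the definition of $\Pi_j$:
$$\begin{aligned}
\frac\lambda4\operatorname{tr}S&\ge\sum_j\operatorname{tr}(\Pi_j\,\mathbb EG_j')\\
&\ge\lambda\operatorname{tr}(W^{-1}S)+\sum_k\mathbb E\operatorname{tr}(A_kS_k)-2\lambda\\
&\ge\kappa\lambda\operatorname{tr}S-\lambda(\ln K+3).
\end{aligned}$$
Thus $\sum_j\operatorname{tr}\Pi_j=\operatorname{tr}S\le3\ln K+8$. By (12), $\sum_j\mathbb E\nu_j\le3\ln K+9$.

*Step 5: the total.* The function $x\ln(1+c/x)$ is concave and increasing in $x$. So (8), (10) and (11) yield
$$R_G\le1+\lambda\Lambda+32\lambda+(3\ln K+9)\ln\big(1+K(1+KP)\big)\le600\,\Lambda\ln K.\qquad∎$$
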